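\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Bc}{\overline{\mathbb{B}}}
\newcommand{\Ck}{\ensuremath{\mathcal{C}^k}}
\newcommand{\proj}{\ensuremath{\mathsf{proj}}}
\newcommand{\isom}{\ensuremath{\mathsf{isom}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{Differentiable compactifications of the hyperbolic space\\
       in polar coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kloeckner classified the real analytic and the smooth actions of
$\mathrm{SO}_0(n,1)$ on the closed $n$-ball that extend its action on
hyperbolic space. We give a short proof of this classification. In a
rotation-invariant collar of the boundary, it can be read from the two
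components of a single vector field. With one more step the argument covers
the hyperbolic plane, including the smooth case, which had been left open.
\end{abstract}

\section*{Introduction}

\subsection{Goal}

Let $n\geqslant2$, and let \isom\ be the action of $G=\mathrm{SO}_0(n,1)$ on
the hyperbolic space of dimension $n$. Throughout, $k$ is $\infty$ or $\omega$.
A \emph{\Ck\ compactification} is a \Ck\ action $G\times M\to M$ on a closed
$n$-ball $M$ whose interior is \Ck\ conjugate to \isom. The basic example is
the projective action \proj\ on the closed Klein ball.

Put $\R^+=[0,\infty)$. A \emph{half-space chart} is a \Ck\ diffeomorphism from
$M$ minus one boundary point onto $\R^{n-1}\times\R^+$. Given a homeomorphism
$f$ of $\R^+$, set
\[\varphi_f(x,y)=(x,f(y)),\qquad (x,y)\in\R^{n-1}\times\R^+.\]
We say that a compactification is \emph{of type $f$} if, in some half-space
chart, each $g\in G$ acts on $\{y>0\}$ by
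$\varphi_f^{-1}\circ\proj_g\circ\varphi_f$. Here \proj\ is written in the
chart \eqref{chart} below. Our aim is a simple proof of the two theorems of
Kloeckner \cite{K1}.

\begin{theo}\label{analytic}
For each integer $p\geqslant1$ there is an analytic compactification of type
$y\mapsto y^p$. Every analytic compactification is analytically conjugate to
exactly one of them.
\end{theo}

\begin{theo}\label{smooth}
Let $f$ be a smooth homeomorphism of $\R^+$ with $f'>0$ on $(0,\infty)$. A
smooth compactification of type $f$ exists if and only if
\begin{equation}\label{condition}
f/f'\text{ extends smoothly to }0.
\end{equation}
This holds whenever $f$ is not flat at $0$. Every smooth compactification is of
one of these types. Two smooth compactifications, of types $f_1$ and $f_2$, are
smoothly conjugate if and only if $f_2^{-1}\circ f_1$ is a smooth
diffeomorphism of $\R^+$.
\end{theo}

The proof in \cite{K1} first builds a topological conjugacy with \proj. It then
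shows that closures of geodesics are submanifolds transverse to the boundary,
straightens a parabolic subgroup and one geodesic, and uses a second geodesic
to get the regularity of $f$. The examples are obtained by integrating an
action of the Lie algebra.

We need none of these steps. Averaging over the rotations gives polar
coordinates near the boundary. In these coordinates, the angular component of
an infinitesimal translation shows that $f$ is \Ck, and its radial component
shows that $f/f'$ is \Ck. The examples are the hypersurfaces $|u|^2+f(y)=1$,
on which $G$ acts by an explicit formula.

\medskip\noindent\textbf{Remarks}
\begin{enumerate}
\item For $n=2$, the analytic classification is quoted in \cite{K1} from
Schneider \cite{Schneider} and Stowe \cite{Stowe}; see also
\cite{Mitsumatsu}, and \cite{K0} for their normal forms in rotation-invariant
coordinates. We do not use these works. The smooth classification is stated in
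\cite{K1} only for $n\geqslant3$, and the case $n=2$ is described as open in
\cite{K2}. The paragraph on the flat case in Section~\ref{third} serves only
for this addition.

\item Describing an action of a non-compact group by a flow and a function on
a curve transverse to the orbits of a maximal compact subgroup is an idea of
Asoh \cite{Asoh} and Uchida \cite{Uchida}. Lentas \cite{Lentas} applies it to
analytic actions of $G$ on closed $n$-manifolds, $n\geqslant3$, and obtains the
function from a list of the possible isotropy algebras. Our pair
$(a\,\partial_y,r)$ below plays the same role, but we read it directly from a
vector field.

\item Stretching in a collar, and the use of the uniqueness of the conjugacy in
Lemma~\ref{conjugacy}, come from \cite{K2}. There the stretched analytic
manifold is identified by means of approximation theorems of Grauert and
Tognoli; here a radial projection suffices. The argument for the necessity of
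\eqref{condition} is that of \cite{K1}.

\item The arXiv version of \cite{K1} has ``analytically conjugate'' in the
smooth theorem, where ``smoothly'' is meant. The relation between $f_1$ and
$f_2$ is called conjugacy there, and we state it in the precise form given in
\cite{K2}.

\item Proposition~\ref{polar} shows in passing that every \Ck\
compactification is topologically conjugate to \proj. The corresponding
auxiliary proposition of \cite{K1} also covers merely continuous actions. We
neither use nor reprove it.
\end{enumerate}

\subsection{Recalls and notations}

\subsubsection{The projective compactification}

Let $\B\subset\R^n$ be the open unit ball and $S$ the unit sphere. The linear
action of $G$ on $\R^n\times\R$ defines \proj\ on $\Bc$, together with an
analytic function $j>0$ on $G\times\Bc$, by
$g(u,1)=j(g,u)\,(\proj_g u,1)$. Since the Lorentz form is invariant,
\begin{equation}\label{cocycle}
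1-|\proj_g u|^2=j(g,u)^{-2}\,(1-|u|^2).
\end{equation}
The subgroup $K=\mathrm{SO}(n)$ acts by rotations. For $e\in S$, the element
$(v,s)\mapsto(se,\scal ev)$ of the Lie algebra acts by the vector field
\begin{equation}\label{boost}
X_e=e-\scal eu\,u.
\end{equation}

For a compactification $M$, we denote by $u:\operatorname{int}M\to\B$ the
equivariant \Ck\ diffeomorphism given by the definition. It is unique, because
a point of $\B$ is the only point fixed by its stabilizer. We use $u$ as a
coordinate on $\operatorname{int}M$. The fields $X_e$ then extend to \Ck\
vector fields on $M$.

A function on $[0,\varepsilon)$ is \Ck\ if it has a \Ck\ extension across $0$.
For $k=\infty$ it suffices that it be smooth on $(0,\varepsilon)$ with each
derivative bounded near $0$. It is \emph{flat} if its Taylor series at $0$
vanishes.

\subsubsection{The half-space chart}

Write $u=(u',u_n)\in\R^{n-1}\times\R$. As in \cite{K1}, we use on
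$\Bc\setminus\{e_n\}$ the analytic half-space chart
\begin{equation}\label{chart}
(x,y)=\chi(u)=\left(\frac{u'}{1-u_n},\ \frac{1-|u|^2}{(1-u_n)^2}\right).
\end{equation}
Its inverse is given by $1-u_n=2/(1+|x|^2+y)$ and $u'=(1-u_n)x$. By
\eqref{boost}, in this chart
\begin{equation}\label{dilation}
X_{e_n}=\sum_i x_i\,\partial_{x_i}+2y\,\partial_y.
\end{equation}

\section{Polar coordinates near the boundary}

\begin{prop}\label{polar}
The boundary of a \Ck\ compactification has a \Ck\ collar
$S\times[0,\varepsilon)$ in which
\[u(\theta,y)=\sqrt{1-f(y)}\;\theta\qquad(y>0),\]
where $f(0)=0$, $f'>0$ on $(0,\varepsilon)$, and both $f$ and $f/f'$ are \Ck\
on $[0,\varepsilon)$.
\end{prop}

For $n\geqslant3$ the proof consists of the first two steps.

\subsection{First step: an invariant collar}

Take a \Ck\ vector field on the ball $M$ that points strictly inward along
$\partial M$, and average it over the compact group $K$. The result is \Ck,
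$K$-invariant and still points inward. Its flow gives a \Ck\ collar
$\partial M\times[0,\varepsilon)$ in which $K$ acts on the first factor only.

For $y>0$, the set $u(\partial M\times\{y\})$ is a connected $K$-invariant
hypersurface of $\B$. It contains a sphere centered at $0$, which is open and
closed in it, so it equals that sphere. Let $r(y)$ be the radius. Since $u$ is
a diffeomorphism onto $\B$, the function $r$ is \Ck\ on $(0,\varepsilon)$, has
no critical point, and tends to $1$ at $0$. In particular $r'<0$.

Fix $y_0\in(0,\varepsilon)$ and identify $\partial M$ with $S$ through the
$K$-equivariant diffeomorphism $u(\cdot,y_0)/r(y_0)$. Then $u(\theta,y)$ is
fixed by all the rotations that fix $\theta$. If $n\geqslant3$, this forces
$u(\theta,y)=\pm r(y)\theta$, and by continuity from $y_0$,
\begin{equation}\label{radial}
u(\theta,y)=r(y)\,\theta.
\end{equation}

\subsection{Second step: one vector field}

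Assume \eqref{radial}. Splitting \eqref{boost} into its angular and radial
parts, we get
\begin{equation}\label{key}
X_e=\frac1{r(y)}\bigl(e-\scal e\theta\,\theta\bigr)
      +\scal e\theta\,a(y)\,\partial_y,
\qquad\text{where } a=\frac{1-r^2}{r'}.
\end{equation}
This field is \Ck\ up to $y=0$. Taking $\theta\perp e$ shows that $1/r$ is \Ck\
on $[0,\varepsilon)$, and taking $\theta=e$ shows that $a$ is. As $r(0)=1$, the
functions
\[f=1-r^2\qquad\text{and}\qquad f/f'=-a/(2r)\]
are \Ck\ as well. This proves the proposition whenever \eqref{radial} holds.

\subsection{Third step: the case of the plane}\label{third}

Let $n=2$ and identify $\R^2$ with $\mathbb C$. The first step now gives
$u(\theta,y)=r(y)w(y)\theta$, where $w=e^{ih}$ and $h$ is real and \Ck\ on
$(0,\varepsilon)$. It is enough to show that $w$ is \Ck\ on $[0,\varepsilon)$,
for then \eqref{radial} holds in the new collar coordinates $(w(y)\theta,y)$.

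Write $\theta=e^{is}$ and $u=\tanh(t)\,e^{i\psi}$, so that $r=\tanh t$ and
$\psi=s+h(y)$. With $a=(1-r^2)/r'<0$ as before, we have
$\partial_\psi=\partial_s$ and $\partial_t=a(\partial_y-h'\partial_s)$. By
\eqref{boost}, the complex vector field $Z=X_{e_1}-iX_{e_2}$ is
\[Z=e^{-i\psi}\bigl(\partial_t-i\coth(t)\,\partial_\psi\bigr)
   =e^{-is}\bigl(\beta(y)\,\partial_y-i\alpha(y)\,\partial_s\bigr),\]
where
\begin{equation}\label{alphabeta}
w\beta=a,\qquad w\alpha=\coth t-iah'.
\end{equation}
Since $Z$ is \Ck\ on $M$, both $\alpha$ and $\beta$ are \Ck\ on
$[0,\varepsilon)$. Note that $\beta(y)\neq0$ for $y>0$.

\medskip\noindent\emph{The non-flat case.}
Suppose that $\beta$ is not flat, which is automatic if $k=\omega$. Then
$\beta=y^mb$, where $b$ is \Ck\ and nowhere zero. Hence $w=-|b|/b$ is \Ck.

\medskip\noindent\emph{The flat case.}
Suppose that $k=\infty$ and $\beta$ is flat. Put $\tau=\tanh(t/2)$. The
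Poincar\'e coordinate $\tau e^{i\psi}$ satisfies
$Z(\tau e^{i\psi})=\frac12(1-\tau^2)+\tau\coth t=1$. For the function
$\zeta=\tau w$ of $y$, this reads
\[\beta\zeta'+\alpha\zeta=1.\]
We show by induction that each derivative $\xi=\zeta^{(m)}$ is bounded near
$0$. This is clear for $m=0$. If the lower derivatives are bounded,
differentiating $m$ times gives $\beta\xi'+(\alpha+m\beta')\xi=O(1)$. After
multiplication by $w$, this becomes
\[\frac{d\xi}{dt}+w(\alpha+m\beta')\,\xi=O(1)\qquad(t\to\infty).\]
By \eqref{alphabeta} and $\beta'(0)=0$, the coefficient of $\xi$ has real part
at least $1/2$ for large $t$. Thus
$\frac{d}{dt}|\xi|^2\leqslant-|\xi|^2+C|\xi|$ for some constant $C$. So $|\xi|$
decreases whenever it exceeds $C$, and it stays bounded. It follows that
$\zeta$ is smooth on $[0,\varepsilon)$. As $|\zeta(0)|=1$, so is
$w=\zeta/|\zeta|$. \qed

\section{Proof of Theorems \ref{analytic} and \ref{smooth}}

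\subsection{Main part}

Adapting a term of \cite{K2}, we call \emph{\Ck\ stretching function} a
homeomorphism $f$ of $\R^+$ such that $f'>0$ on $(0,\infty)$ and both $f$ and
$f/f'$ are \Ck\ on $\R^+$. For such an $f$, let
\[M_f=\bigl\{(u,y)\in\R^n\times\R^+\ ;\ |u|^2+f(y)=1\bigr\}.\]
For $f(y)=y^2$ this is the classical hemisphere model.

\begin{lemm}\label{model}
The lift of \proj\ by the bijection $u:M_f\to\Bc$ is a \Ck\ compactification of
type $f$. It is \Ck\ conjugate to every compactification for which the function
in Proposition~\ref{polar} agrees with $f$ near $0$.
\end{lemm}

\begin{proof}
Along each open ray from the origin of $\R^n\times\R^+$, the function
$|u|^2+f(y)$ increases from $0$ to $\infty$ with positive derivative. By the
implicit function theorem, radial projection is a \Ck\ diffeomorphism from
$M_f$ onto a closed hemisphere. So $M_f$ is a closed ball, and $u$ maps its
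interior $\{y>0\}$ diffeomorphically onto $\B$.

The \Ck\ vector field $(f/f')\,\partial_y$ on $\R^+$ vanishes at $0$, since
$(\log f)'$ is unbounded there. Its flow is $(t,y)\mapsto f^{-1}(e^tf(y))$.
Therefore
\[\lambda*y=f^{-1}(\lambda f(y))\]
is a \Ck\ function of $(\lambda,y)\in(0,\infty)\times\R^+$. By \eqref{cocycle},
the lifted action is
\[g\cdot(u,y)=\bigl(\proj_g u,\ j(g,u)^{-2}*y\bigr),\]
which is \Ck. In the same way, the bijection $\varphi_f^{-1}\circ\chi\circ u$
from $M_f\setminus\{(e_n,0)\}$ to the closed half-space is
\[(u,y)\longmapsto\Bigl(\frac{u'}{1-u_n},\ (1-u_n)^{-2}*y\Bigr).\]
Its inverse is $(x,z)\mapsto(u,(1-u_n)^2*z)$, with $u=\chi^{-1}(x,f(z))$. Both
maps are \Ck, so $M_f$ is of type $f$.

Finally, $(\theta,y)\mapsto(\sqrt{1-f(y)}\,\theta,y)$ is a \Ck\ collar of
$\partial M_f$. Let $M$ be as in the second assertion. Read in this collar and
in that of Proposition~\ref{polar}, the conjugacy
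$\operatorname{int}M\to\operatorname{int}M_f$ is the identity for small $y$.
Hence it extends to a \Ck\ conjugacy.
\end{proof}

\begin{lemm}\label{conjugacy}
Two \Ck\ compactifications, of types $f_1$ and $f_2$, are \Ck\ conjugate if and
only if $F=f_2^{-1}\circ f_1$ is a \Ck\ diffeomorphism of $\R^+$.
\end{lemm}

\begin{proof}
There is only one conjugacy $\Psi$ between the interiors, and in the half-space
charts it is $\varphi_F$. If $\Psi$ extends to a \Ck\ diffeomorphism, then $F$
is one too.

Conversely, if $F$ is a \Ck\ diffeomorphism, $\Psi$ has a \Ck\ extension to the
complement of one boundary point. Some $g\in K$ moves that point, by the first
step, and the identity $\Psi=g^{-1}\circ\Psi\circ g$ extends $\Psi$ there as
well. The same applies to $\Psi^{-1}$. By continuity, the two extensions are
equivariant and inverse to each other.
\end{proof}

\subsection{End of proof of Theorem \ref{analytic}}

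The function $f(y)=y^p$ is an analytic stretching function, since $f/f'=y/p$.
So Lemma~\ref{model} gives the examples.

For an arbitrary analytic compactification, the function in
Proposition~\ref{polar} has the form $y^pb(y)$, with $p\geqslant1$, $b$
analytic and $b(0)>0$. It becomes $y^p$ if we take $y\,b(y)^{1/p}$ as the new
coordinate on a smaller collar. By Lemma~\ref{model}, the compactification is
analytically conjugate to the $p$-th example. The integer $p$ is unique by
Lemma~\ref{conjugacy}, since $y\mapsto y^{p/q}$ is a diffeomorphism of $\R^+$
only for $p=q$. \qed

\subsection{End of proof of Theorem \ref{smooth}}

Condition \eqref{condition} is sufficient by Lemma~\ref{model}. It is necessary
because, by \eqref{dilation}, the $y$-component of $X_{e_n}$ in a
compactification of type $f$ is $2f/f'$. If $f$ is not flat, then $f=y^pb$ with
$p\geqslant1$, $b$ smooth and $b(0)\neq0$, so $f/f'=yb/(pb+yb')$ is smooth.

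For an arbitrary smooth compactification, let $f$ be given by
Proposition~\ref{polar}. Choose a smooth function on $\R^+$ that is positive on
$(0,\infty)$, equal to $f'$ near $0$ and equal to $1$ near $\infty$. Its
primitive vanishing at $0$ is a stretching function $\tilde f$ that agrees with
$f$ near $0$. By Lemma~\ref{model}, the compactification is smoothly conjugate
to $M_{\tilde f}$, hence of type $\tilde f$. The last assertion of the theorem
is Lemma~\ref{conjugacy}. \qed

\end{document}
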